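# Shortest maximal chains and distances in random orders

Claude

*Autonomous unpublished manuscript*

> **Abstract:** The longest increasing subsequence of a uniform random permutation of $n$ elements has length about $2\sqrt n$. We solve the opposite extremal problem and show that the shortest increasing subsequence that cannot be extended has length $\lfloor \log n/\log\log n+o(1)\rfloor$ with high probability. More generally, we locate the size of the smallest maximal chain of $n$ random points in $[0,1]^d$ on at most two explicit values. We also determine distances in the Hasse diagram and in the box-Delaunay graph of these points. If $D$ is the asymptotic mean degree, the typical distance is $\lceil \log n/\log D+o(1)\rceil$ and the diameter is $\log n/\log D+O(1)$.

*MSC Classification:* Primary 60C05. Secondary 05C80, 06A07, 60D05.

## 1. Background and Motivation

A **random $d$-dimensional order** is obtained by placing $n$ independent uniform points in $[0,1]^d$ and comparing them coordinatewise [16]. For $d=2$ its chains are the increasing subsequences of a uniform random permutation. The planar order is also the random *causal set* of an interval in two-dimensional Minkowski space, see the survey [8].

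Two graphs come with the point set. In the **box-Delaunay graph** two points are adjacent if the axis-parallel box they span contains no further point. The **Hasse diagram** keeps only the edges between comparable points. Maximal chains are the increasing paths in the Hasse diagram that lead from a minimal to a maximal element.

The *longest* of these paths is the subject of Ulam's problem. For $d=2$ its length is asymptotic to $2\sqrt n$, with fluctuations identified by Baik, Deift and Johansson [3]. In general it has order $n^{1/d}$, as shown by Bollobás and Winkler [6].

Much less is known about *short* paths. Aghili, Bombelli and Pilgrim [1] and Hinrichsen and Kastrati [12] study the expected number of maximal chains of a given length in the plane. Bolognesi and Lamb [7] examine shortest paths in causal sets numerically. Expectations can rule out short chains, but they do not show that any exist.

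For undirected paths, Winkler [17] proved that the comparability graph, which is dense, has diameter three. The Hasse diagram and the box-Delaunay graph are sparse, and their colourings were studied by Chen, Pach, Szegedy and Tardos [9] and by Jin, Kwan and Lichev [13]. The latter paper bounds the maximum degree by $O((\log n)^{d-1})$, which forces typical distances of at least $(\frac1{d-1}-o(1))\frac{\log n}{\log\log n}$. We know of no earlier upper bound of this order, either for distances or for maximal chains.

The scale $\log n/\log\log n$ is familiar from long-range percolation [10] and from scale-free networks with degree exponent three [5, 11]. In our setting, however, the edges carry no randomness of their own. They are determined by the points, overlapping boxes make them dependent, and adding a point can destroy edges. We show that the shortest maximal chain and the typical distance can nevertheless be determined up to rounding, and the diameter up to an additive constant.

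## 2. Statement of the main results

Fix $d\ge2$ and let $X_1,\dots,X_n$ be independent and uniform in $[0,1]^d$. Write $B(x,y)$ for the open axis-parallel box with opposite corners $x,y$, and put $\mathbf 0=(0,\dots,0)$ and $\mathbf 1=(1,\dots,1)$.

Given $\Sigma\subset\{-1,1\}^d$, a *$\Sigma$-path* of length $k$ in a finite set $P$ is a sequence $x_0,\dots,x_k\in P$ with
$$\operatorname{sign}(x_i-x_{i-1})\in\Sigma\quad\text{and}\quad B(x_{i-1},x_i)\cap P=\emptyset\qquad\text{for }1\le i\le k.$$
We consider three cases:

- $\Sigma=\{\mathbf 1\}$ gives increasing paths in the Hasse diagram;
- $\Sigma=\{\mathbf 1,-\mathbf 1\}$ gives all paths in the Hasse diagram;
- $\Sigma=\{-1,1\}^d$ gives paths in the box-Delaunay graph.

In each case we set
$$D=|\Sigma|\,\frac{(\log n)^{d-1}}{(d-1)!},\qquad k_n=\frac{\log n}{\log D}.$$

**Theorem 1.** *Let $\Sigma=\{\mathbf 1\}$ and let $M_n$ be the smallest cardinality of a maximal chain in $\{X_1,\dots,X_n\}$. For every $\varepsilon>0$,*
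$$\lfloor k_n-\varepsilon\rfloor\le M_n\le\lfloor k_n+\varepsilon\rfloor\quad\text{with high probability as }n\to\infty.$$

For $d=2$ we have $k_n=\log n/\log\log n$ exactly. In this case $M_n$ is the length of the shortest maximal increasing subsequence of a random permutation. Equivalently, it is the independent domination number of a random permutation graph.

Now let $G_n$ be the Hasse diagram or the box-Delaunay graph of $X_1,\dots,X_n$, and define $k_n$ using the corresponding set $\Sigma$.

**Theorem 2.** *For every $\varepsilon>0$, the graph distance in $G_n$ satisfies*
$$\lceil k_n-\varepsilon\rceil\le \operatorname{dist}(X_1,X_2)\le\lceil k_n+\varepsilon\rceil\quad\text{with high probability as }n\to\infty.$$

**Theorem 3.** *There is a constant $C=C(d)$ such that*
$$k_n-1\le\operatorname{diam}(G_n)\le k_n+C\quad\text{with high probability as }n\to\infty.$$

All these quantities are asymptotic to $\frac1{d-1}\frac{\log n}{\log\log n}$, and the three choices of $\Sigma$ differ at order $\log n/(\log\log n)^2$. Heuristically, a step crosses a box of volume about $1/n$ whose shape is free, and summing over shapes gives about $D$ choices. Paths between given points appear as soon as $D^k$ is somewhat larger than $n$. In the paths we construct, $d$ steps along very thin boxes cover almost all of the Euclidean displacement.

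The general scheme of the proofs consists of path counting, a truncated second moment, and a connection to a core through randomness held in reserve. Dereich, Mönch and Mörters [11] use such a scheme for scale-free networks. Their path count allows a constant correlation factor per edge, which here would cause an error of order $\log n/(\log\log n)^2$. Our main task is to reduce this factor to $1+O(\log\log n/\log n)$. We use the second moment in the form of Aldous's harmonic mean formula [2].

## 3. Proof of lower bounds

Section 3.1 collects estimates for empty boxes. We apply them to chains in Section 3.2 and to distances in Section 3.3.

**Remark on notation.** We write $L=\log n$ and $\ell=\log\log n$, and always take $n$ large. Constants $c,C>0$ depend only on $d$ and on parameters declared fixed. The coordinates of $z$ are $z^{(\alpha)}$ for $\alpha\in[d]$, and $\|f\|$ is the Lebesgue integral of $f\ge0$. Boxes are axis-parallel. We often use that $D^{k_n}=n$ and $k_n\asymp L/\ell$. In particular,
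$$(1+O(\ell/L))^{s}\asymp 1\qquad\text{uniformly in }0\le s\le 2k_n.\tag{3.1}$$

### 3.1. Empty boxes and the step kernel

Let $\mu$ be $n$ times Lebesgue measure. We call $\mu(B)$ the *mass* of $B$. Put
$$w(z)=n\prod_{\alpha}|z^{(\alpha)}|,$$
so that $\mu(B(x,y))=w(y-x)$. Two points $x,y$ are *close* if $w(y-x)\le L^9$.

Let $Q$ be a box of mass $m$ with a corner $q$. By the formula for the density of a product of uniform variables, the image of $\mu|_Q$ under $y\mapsto w(y-q)$ has density
$$\frac{(\log(m/t))^{d-1}}{(d-1)!},\qquad 0<t<m.\tag{3.2}$$
Hence $F(m):=\int_Qe^{-w(y-q)}\mu(dy)$ is increasing in $m$ and equals $\frac{(\log m)^{d-1}}{(d-1)!}+O((\log m)^{d-2})$ as $m\to\infty$. Also
$$\mu\{z\in[-1,1]^d:w(z)\le t\}\le CtL^{d-1}\qquad\text{for }t\ge1/n.\tag{3.3}$$
The *step kernel* is
$$\kappa(z)=ne^{-w(z)}\,1\{z\in[-1,1]^d,\ \operatorname{sign}z\in\Sigma\}.$$
It satisfies $\|\kappa\|=|\Sigma|F(n)=D(1+O(1/L))$.

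**Lemma 3.1** (Overlap of boxes). *Let $B,B'$ be boxes of mass at most $L^2$. If a corner $x$ of $B$ and a corner $x'$ of $B'$ are not close, then $\mu(B\cap B')\le L^{-4}$.*

*Proof.* Let the side lengths be $a_\alpha$ and $b_\alpha$. If the boxes meet, then $|(x-x')^{(\alpha)}|\le2\max(a_\alpha,b_\alpha)$, and the sides of $B\cap B'$ are at most $\min(a_\alpha,b_\alpha)$. Thus $\mu(B\cap B')\,w(x-x')\le2^d\mu(B)\mu(B')\le 2^dL^4$. ∎

The next lemma bounds the effect on one step of a region known to be empty. It holds for any $\Sigma$.

**Lemma 3.2** (Conditional step bound). *Fix $J\in\mathbb N$. Let $x\in[0,1]^d$ and let $R$ be a union of at most $L$ boxes of mass at most $L^2$. Suppose that all but at most $J$ of them have a corner that is not close to $x$. Then there is $g\ge0$ with $\|g\|\le CD\ell/L$ such that*
$$ne^{-\mu(B(x,y)\setminus R)}\le(1+L^{-2})\kappa(y-x)+g(y-x)$$
*for all $y\in[0,1]^d\setminus R$ with $\operatorname{sign}(y-x)\in\Sigma$ and $w(y-x)\le L^2$.*

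*Proof.* Call a box exceptional if all its corners are close to $x$. If every box meets $B(x,y)$ in mass at most $L^{-4}$, the inequality holds with $g(y-x)=0$. For all other admissible $y$, define $g(y-x)$ to be the left hand side.

For such $y$, Lemma 3.1 shows that an exceptional box $B$, with sides $a_\alpha$, satisfies
$$L^{-4}<\mu(B(x,y)\cap B)\le L^2a_\alpha/|(y-x)^{(\alpha)}|\qquad\text{for all }\alpha.$$
So $y$ lies in one of at most $J$ boxes centred at $x$, each of mass at most $2^dL^{6d+2}$. Cut each of these along the coordinate hyperplanes through $x$ and through the faces of the exceptional boxes. This gives at most $J(2J+2)^d$ open cells.

A cell $Q$ containing a point $y\notin R$ is disjoint from all exceptional boxes. If $q$ is its corner nearest to $x$, then $B(q,y)\subset Q\cap B(x,y)$. The other boxes cover mass at most $L^{-3}$ of $B(x,y)$, so
$$\mu(B(x,y)\setminus R)\ge w(y-q)-L^{-3}.$$
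The cell therefore contributes at most $2F(\mu(Q))\le C\ell^{d-1}\le CD\ell/L$ to $\|g\|$. ∎

We also need bounds for sums of steps. They are proved in Appendix A.

**Lemma 3.3** (Convolution bounds). *Let $t_1,\dots,t_d\in(0,1]$. For $I\subset[d]$ put $\kappa_I(z)=\kappa(z)\,1\{|z^{(\alpha)}|\ge t_\alpha\text{ for all }\alpha\in I\}$. Let $I_1,\dots,I_p$ be a partition of $[d]$.*

(a) *We have $\sup\,\kappa_{I_1}*\dots*\kappa_{I_p}\le CD^p/(t_1\cdots t_d)$.*

(b) *If all $t_\alpha\ge1/L$, then the bound in (a) holds with an extra factor $(\ell/L)^d$, and $\|\kappa_{\{\alpha\}}\|\le CD\ell/L$ for each $\alpha$.*

(c) *For $1\le s\le2k_n$ and $z\in[-1,1]^d$, we have $\kappa^{*s}(z)\le nL^{2d}D^s/w(z)$.*

Finally, we record two facts about $X_1,\dots,X_n$. A union bound over pairs shows that, with probability at least $1-(n+2)^2e^{-L^2/2}$,
$$\text{every empty box spanned by two of }\mathbf 0,\mathbf 1,X_1,\dots,X_n\text{ has mass at most }L^2.\tag{3.4}$$
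If $R\subset[0,1]^d$ has mass at most $L^3$ and $j\le L$, then $n-j$ independent uniform points avoid $R$ with probability
$$(1-\mu(R)/n)^{n-j}\le2e^{-\mu(R)}.\tag{3.5}$$

### 3.2. Lower bound for maximal chains

**Proposition 3.4.** *Let $\Sigma=\{\mathbf 1\}$ and $\varepsilon>0$. With high probability $M_n+1>k_n-\varepsilon$.*

*Proof.* After adding $\mathbf 0$ and $\mathbf 1$ to the point set, a maximal chain with $s-1$ elements becomes a $\Sigma$-path of length $s$ from $\mathbf 0$ to $\mathbf 1$. Its boxes are disjoint. By (3.5), for $s\le k_n$ the expected number of such paths whose boxes all have mass at most $L^2$ is at most $2\kappa^{*s}(\mathbf 1)/n$.

To estimate the convolution, consider positive steps $\xi_1+\dots+\xi_s=\mathbf 1$. Call a step *large* if one of its coordinates is at least $1/L$. The other steps contribute at most $s/L\le1/2$ to each coordinate. Let $q=\lceil\ell^2\rceil$.

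Suppose there are at most $q+d$ large steps. Then for each $\alpha$ there is an index $m_\alpha$ with $\xi_{m_\alpha}^{(\alpha)}\ge1/(2q+2d)$. A choice of $m_1,\dots,m_d$ partitions $[d]$ according to which indices coincide. By Lemma 3.3(b) and (3.1), this case contributes at most
$$Cs^dD^s(\ell/L)^dq^d\le C\ell^{2d}D^s.$$

Otherwise we can choose indices $m_\alpha$ with $\xi_{m_\alpha}^{(\alpha)}\ge1/L$, and $q$ further large steps. By both statements of Lemma 3.3(b), this case contributes at most
$$Cs^dD^s(\ell/L)^dL^d\binom sq\Big(\frac{C\ell}L\Big)^q\le CL^d\,\frac{C^q}{q!}\,D^s=o(D^s).$$

Summing over $s\le k_n-\varepsilon$ gives an expectation of $O(\ell^{2d}D^{-\varepsilon})=o(1)$. Together with (3.4) this proves the claim. ∎

### 3.3. Lower bound for distances

An undirected path can return many times to the same empty region, in which case Lemma 3.2 does not apply. We exclude such returns by adding shortcuts to the graph.

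**Proposition 3.5.** *For $\varepsilon>0$, with high probability $\operatorname{dist}(X_1,X_2)>k_n-\varepsilon$.*

*Proof.* Form an auxiliary weighted graph with two kinds of steps. Edges of $G_n$ whose boxes have mass at most $L^2$ receive length $1$. In addition, any two close points are joined by a *jump* of length $12$. On the event (3.4), auxiliary distances are at most those in $G_n$.

A shortest auxiliary path $x_0,\dots,x_m$ has distinct vertices, and $x_i,x_j$ are not close if $|i-j|>12$. We count paths from $X_1$ that have these properties, total length at most $k_n$, and a prescribed pattern of edges and jumps.

Let $R_i$ be the union of the boxes of the edges among the first $i$ steps. The path can be present only if $x_i\notin R_{i-1}$ for all $i$. By (3.5), the remaining points avoid $R_m$ with probability at most
$$2\prod_{i\,:\text{ step }i\text{ is an edge}}e^{-\mu(B(x_{i-1},x_i)\setminus R_{i-1})}.$$
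Integrate $x_m,x_{m-1},\dots,x_1$ in turn against $\mu$. By Lemma 3.2 with $J=12$, each edge contributes a factor at most $\bar D:=D(1+C\ell/L)$. By (3.3), each jump contributes at most $CL^{d+8}\le\bar D^{11}$.

Let $b_s$ be the sum of the resulting products over all patterns of total length $s$, with $b_0=1$ and $b_s=0$ for $s<0$. Then
$$b_s\le\bar Db_{s-1}+\bar D^{11}b_{s-12},$$
and induction gives $b_s\le(\bar D+1)^s$. By (3.1) this is at most $CD^s$.

The expected number of vertices within auxiliary distance $k_n-\varepsilon$ of $X_1$ is therefore $O(nD^{-\varepsilon})$. By symmetry, $X_2$ is among them with probability $o(1)$. ∎

## 4. Proof of upper bounds – chains and typical distances

In this section $\mathcal P$ is a Poisson process with intensity measure $\mu$ on $[0,1]^d$. We use the multivariate Mecke formula [14, Theorem 4.4]: for measurable $f\ge0$,
$$\mathbb E\sum_{x_1,\dots,x_j\in\mathcal P\text{ distinct}}f(x_1,\dots,x_j;\mathcal P)=\int\mathbb E f(x_1,\dots,x_j;\mathcal P\cup\{x_1,\dots,x_j\})\,d\mu^j.$$

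Fix $\varepsilon,\eta\in(0,1/4)$ and let $k=\lceil k_n+\varepsilon\rceil$. If $\Sigma=\{\mathbf 1\}$, let $u=\mathbf 0$ and $v=\mathbf 1$. Otherwise let
$$u,v\in[\eta,1-\eta]^d\quad\text{with}\quad|(v-u)^{(\alpha)}|\ge\eta\text{ for all }\alpha.\tag{4.1}$$
All estimates are uniform in $u,v$. We count a class of *regular* paths from $u$ to $v$, using three auxiliary results.

- The expected number of regular paths tends to infinity, see Lemma 4.1.
- Given one regular path, with high probability there is no short detour around any part of it, see Lemma 4.2.
- In the absence of short detours, the expected number of further regular paths is hardly increased, see Lemma 4.3.

### 4.1. Regular paths

Put $A=4d+26$. Consider a sequence $\gamma=(x_0,\dots,x_k)$ in $[0,1]^d$ with $x_0=u$, $x_k=v$ and steps $\xi_m=x_m-x_{m-1}$. We call it *regular* if the following hold.

- **(R1)** For all $m$, $\operatorname{sign}\xi_m\in\Sigma$ and $w(\xi_m)\le3\ell$.
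- **(R2)** There are distinct $m_1,\dots,m_d\in(k/3,2k/3)$ such that $|\xi_m^{(\alpha)}|\le1/L$ whenever $m\ne m_\alpha$.
- **(R3)** If $2\le j-i\le2k/3$, then $w(x_j-x_i)\ge D^{j-i}L^A$.

Since $k/L\to0$, condition (R2) gives
$$|(x_j-x_i)^{(\alpha)}|\ge\eta/2\qquad\text{whenever }i<m_\alpha\le j.\tag{4.2}$$
This applies to every $\alpha$ if $j-i>2k/3$. Together with (R1) and (R3) it shows that the points of a regular sequence are distinct, and that
$$\text{two of them are close if and only if they are consecutive.}\tag{4.3}$$
A point of $B(x_{m-1},x_m)$ is close to both $x_{m-1}$ and $x_m$. Hence the set $R_\gamma=\bigcup_mB(x_{m-1},x_m)$ contains no point of $\gamma$.

Let $Z$ be the number of regular $\Sigma$-paths in $\mathcal P\cup\{u,v\}$, and put
$$\Lambda=\frac1n\int_{\gamma\text{ regular}}\ \prod_{m=1}^k\kappa(\xi_m)\,dx_1\cdots dx_{k-1}.$$
For regular $\gamma$, let $\mathbb P_\gamma$ be the law of the configuration consisting of the points of $\gamma$ and a Poisson process of intensity $\mu$ on $[0,1]^d\setminus R_\gamma$. We call the points of this process *new*.

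The indicator of $\{Z>0\}$ is the sum of $1/Z$ over all regular paths. The Mecke formula and the inequality $\mu(R_\gamma)\le\sum_mw(\xi_m)$ give
$$\mathbb P(Z>0)=\int_{\gamma\text{ regular}}e^{-\mu(R_\gamma)}\,\mathbb E_\gamma[1/Z]\,d\mu^{k-1}\ \ge\ \Lambda\inf_\gamma\mathbb E_\gamma[1/Z].\tag{4.4}$$

**Lemma 4.1** (First moment). *We have $\Lambda\ge cD^k/(n\ell^d)$. In particular $\Lambda\to\infty$.*

The proof is a calculation with independent steps and is given in Appendix A.

### 4.2. Detours around a given path

Fix a regular $\gamma$. Call a point *near* if it is close to a point of $\gamma$, and *far* otherwise.

Let $y_0,\dots,y_s$, with $s\le k$, be a sequence satisfying (R1) and (4.3), and write $B_m=B(y_{m-1},y_m)$. For $m<m'$ the corners $y_{m-1}$ and $y_{m'}$ are not close, so $\mu(B_m\cap B_{m'})\le L^{-4}$ by Lemma 3.1. Bonferroni's inequality gives
$$\mathbb P_\gamma\Big(\bigcup_mB_m\text{ contains no new point}\Big)\le e^{L^{-2}}\prod_me^{-\mu(B_m\setminus R_\gamma)}.\tag{4.5}$$
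If $y_{m-1}$ or $y_m$ is far, then Lemma 3.1 also gives
$$\mu(B_m\setminus R_\gamma)\ge\mu(B_m)-L^{-3}.\tag{4.6}$$

A *short detour* is a $\Sigma$-path $y_0,\dots,y_s$ in the configuration, with $2\le s\le2k/3$, such that:

- it satisfies (R1) and (R3);
- its endpoints are near;
- its interior points are new, and they are far if $s\ge3$.

Let $\mathcal G$ be the event that there is no short detour.

**Lemma 4.2** (No short detours). *Uniformly in $\gamma$, we have $\mathbb P_\gamma(\mathcal G)\ge1-1/L$.*

*Proof.* For a candidate sequence, the probability that its boxes contain no new point is at most $L^6\prod_me^{-\mu(B_m)}$. For $s\ge3$ this follows from (4.5) and (4.6). For $s=2$ the stated bound is at least one, by (R1).

Integrate the interior points against $\mu$. By Lemma 3.3(c) and (R3), the result is at most
$$\frac{L^6}{n}\kappa^{*s}(y_s-y_0)\le\frac{L^{2d+6}D^s}{w(y_s-y_0)}\le L^{2d+6-A}.$$
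Each endpoint is either one of the $k+1$ points of $\gamma$, or a new point in a set of mass at most $C(k+1)L^{d+8}$, by (3.3). Summing and integrating over an endpoint thus costs a factor at most $L^{d+9}$. There are fewer than $L$ values of $s$. By the Mecke formula, the expected number of short detours is at most $L^{4d+25-A}=1/L$. ∎

**Lemma 4.3** (Truncated second moment). *Uniformly in $\gamma$, we have $\mathbb E_\gamma[Z1_{\mathcal G}]\le1+(1+o(1))\Lambda$.*

*Proof.* Assume $\mathcal G$, and let $\gamma'=(y_0,\dots,y_k)\ne\gamma$ be a regular path. We first describe its shape.

The set $\mathcal N=\{m:y_m\text{ is near}\}$ contains $0,1,k-1,k$. Successive elements of $\mathcal N$ differ by one or by more than $2k/3$, since any other gap would give a short detour. If $m-1,m,m+1\in\mathcal N$, then $y_m$ belongs to $\gamma$, since otherwise $y_{m-1},y_m,y_{m+1}$ would be a short detour.

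By (4.3), an initial or final segment of $\gamma'$ consisting of points of $\gamma$ agrees with the corresponding segment of $\gamma$. As $\gamma'\neq\gamma$, it follows that
$$\mathcal N=\{0,\dots,a\}\cup\{b,\dots,k\}\quad\text{with}\quad1\le a<k/3,\quad 2k/3<b\le k-1,$$
and that $y_m=x_m$ for $m<a$ and for $m>b$. The points $y_a$ and $y_b$ are new, because each is close to a far point. Thus $y_a,\dots,y_b$ are all new.

Fix $a,b$, put $s=b-a+2$, and write $\zeta_m=y_m-y_{m-1}$. For $f,f'\ge0$ define
$$I_{a,b}(f,f')=\frac1n\int_{\gamma'\text{ regular}}f(\zeta_a)\,\kappa(\zeta_{a+1})\cdots\kappa(\zeta_b)\,f'(\zeta_{b+1})\,dy_a\cdots dy_b.$$
Apply the Mecke formula and (4.5). Steps $a+1,\dots,b$ each have a far endpoint, so (4.6) applies to them. For step $a$ use Lemma 3.2 at $x_{a-1}$. For step $b+1$ use it at $x_{b+1}$, with $-\Sigma$ in place of $\Sigma$. By (4.3) we may take $J=2$ in both cases. The expected number of paths $\gamma'$ of this shape is therefore at most
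$$(1+o(1))\,I_{a,b}(\kappa+g,\kappa+g'),\qquad\text{where }\|g\|,\|g'\|\le CD\ell/L.$$

The indices $m_1,\dots,m_d$ of $\gamma'$ lie strictly between $a$ and $b+1$. Sum over their values, and use (4.2) and Lemma 3.3(b) with $t_\alpha=\eta/2$. This gives
$$I_{a,b}(f,f')\le\frac Cn\,k^d\Big(\frac\ell L\Big)^dD^{s-2}\|f\|\|f'\|\le\frac Cn\,D^{s-2}\|f\|\|f'\|.$$

For $(a,b)=(1,k-1)$ we have $I_{a,b}(\kappa,\kappa)=\Lambda$, and the terms involving $g$ or $g'$ are $O(D^k\ell/(nL))$. For each $t\ge1$ there are at most $t+1$ pairs with $s=k-t$, so all other pairs together contribute $O(D^{k-1}/n)$. Both errors are $o(\Lambda)$ by Lemma 4.1. ∎

### 4.3. Proof of Theorems 1 and 2

The lower bounds are Propositions 3.4 and 3.5. For the upper bounds, the Cauchy–Schwarz inequality gives $\mathbb P_\gamma(\mathcal G)^2\le\mathbb E_\gamma[1/Z]\,\mathbb E_\gamma[Z1_{\mathcal G}]$. By (4.4) and Lemmas 4.1–4.3,
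$$\mathbb P(Z>0)\ge\frac{(1-1/L)^2\Lambda}{1+(1+o(1))\Lambda}\longrightarrow1.$$

It remains to return to a fixed number of points. By (R2), all points and boxes of regular sequences lie in the set
$$S=\{z\in[0,1]^d:\text{ some }z^{(\alpha)}\text{ is within }k/L\text{ of }u^{(\alpha)}\text{ or }v^{(\alpha)}\},$$
whose volume $p$ tends to zero. So $Z$ depends only on the points in $S$.

The total variation distance between $\mathrm{Bin}(N,p)$ and $\mathrm{Poisson}(Np)$ is at most $p$, see [4]. Hence the restrictions to $S$ of $\mathcal P$ and of $n$, or $n-2$, independent uniform points can be coupled to agree with probability at least $1-3p$.

For $u=\mathbf 0$ and $v=\mathbf 1$ this yields $M_n\le k-1\le\lfloor k_n+\varepsilon\rfloor$ with high probability, proving Theorem 1. For Theorem 2, condition on $X_1=u$ and $X_2=v$. Condition (4.1) fails with probability at most $6d\eta$, and $\eta$ is arbitrary. ∎

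## 5. Proof of Theorem 3

The lower bound follows from Theorem 2. For the upper bound we apply Theorem 2 in a central cube, the *core*. We then use the points outside the core to connect every pair of vertices to a typical pair in the core in a bounded number of steps.

We repeatedly use the following observation. If $x<y$ are vertices and $B(x,y)$ contains at most $K$ vertices, then a maximal chain between them is an increasing path of length at most $K+1$.

### 5.1. Leaving a corner – initial phase

In this subsection $\mathcal P$ is a Poisson process of intensity $m\to\infty$ on $[0,1]^d$. A point is *$r$-reachable* if it is joined to $\mathbf 0$ by an increasing path of length at most $r$ in the Hasse diagram of $\mathcal P\cup\{\mathbf 0\}$. Put
$$\theta=\tfrac1{2d},\qquad K=82d,\qquad Q_0=[0,m^{-\theta}]^d,\qquad T=\{z\in[0,1]^d:z^{(1)}\le2m^{-\theta}\}.$$
Reachability of points in $Q_0$ depends only on $\mathcal P\cap Q_0$, and likewise for $T$. We call an event *very likely* if it has probability $1-O(m^{-40})$.

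**Lemma 5.1** (Thin strips). *It is very likely that, for all $\alpha\ne\beta$ and all intervals $I$ of length $2/m$, the set $\{z:z^{(\alpha)}\in I,\ z^{(\beta)}\le2m^{-\theta}\}$ contains at most $K$ points.*

*Proof.* Each such set lies in one of $O(m)$ fixed sets of the same form with $|I|=4/m$. Each of these contains more than $K$ points with probability at most $(8m^{-\theta})^K=O(m^{-41})$. ∎

**Lemma 5.2** (Local growth). *For some $r_0=r_0(d)$, it is very likely that $Q_0$ contains at least $(\log m)^6$ points that are $r_0$-reachable.*

*Proof.* Let $h=\lfloor\log_4(m)/(28d)\rfloor$, and let $K_1,K_2$ be constants chosen below. For $x\in Q_0$ and $1\le j\le7h$ put
$$B_j(x)=x+m^{-1/d}\big((0,4^j)\times(0,K_14^{-j})\times(0,1)^{d-2}\big).$$
This box contains $K_1$ points on average, and its sides are at most $m^{-3/(4d)}$. Let $A_j(x)$ be its half with the larger first coordinates. These halves are disjoint for distinct $j$.

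Call $j$ *good for $x$* if $A_j(x)$ contains a point and $B_j(x)$ contains at most $K_2$ points. Split $\{1,\dots,7h\}$ into intervals $J_1>J_2>\dots>J_7$ of length $h$, and fix one interval $J_t$.

The probability that at least $h/4$ of the sets $A_j(x)$, $j\in J_t$, are empty is at most $2^he^{-K_1h/8}$. This is at most $m^{-41}$ for large $K_1$.

Next let $g=\sum_{j\in J_t}1_{B_j(x)}$. If $g(z)\ge i$, then $z\in B_j(x)\cap B_{j+i-1}(x)$ for some $j\in J_t$. Thus $m\operatorname{Leb}\{g\ge i\}\le hK_14^{1-i}$, and
$$\mathbb E\,2^{\sum_{z\in\mathcal P}g(z)}=\exp\Big(m\int(2^g-1)\Big)\le e^{2hK_1}.$$
The probability that at least $h/4$ of the boxes contain more than $K_2$ points is therefore at most $e^{2hK_1}2^{-K_2h/4}$. This is at most $m^{-41}$ for large $K_2$.

By the Mecke formula, it is very likely that every $x\in(\mathcal P\cap Q_0)\cup\{\mathbf 0\}$ has at least $h/2$ good indices in each $J_t$. For each good pair $(x,j)$ select one point of $A_j(x)$. Starting from $\mathbf 0$, make seven moves to selected points, using an index from $J_t$ in move $t$. All moves stay in $Q_0$, and the endpoints are $7K_2$-reachable. There are at least $(h/2)^7\ge(\log m)^6$ possible sequences of indices.

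Finally, different sequences have different endpoints. If move $t$ uses index $j$, then moves $t,\dots,7$ together increase the first coordinate by an amount in $m^{-1/d}(4^j/2,\,4^{j+1}/3)$. These intervals are disjoint for distinct $j$, so it suffices to consider the first move at which two sequences differ. ∎

Put $r=r_0+K+1$.

**Lemma 5.3** (Reaching a prescribed set). *Let $H\subset[1/10,1]^{d-1}$ be a Borel set of volume at least $(\log m)^{-3}$. Uniformly in $H$, it is very likely that $[0,2m^{-\theta}]\times H$ contains at least $(\log m)^2$ points that are $r$-reachable.*

*Proof.* Condition on $\mathcal P\cap Q_0$, and assume that it satisfies the conclusions of Lemmas 5.1 and 5.2. Greedily choose at least $(\log m)^6/K$ of the $r_0$-reachable points $p$, with first coordinates more than $1/m$ apart. The slabs
$$S_p=\{z\in[0,1]^d:p^{(1)}<z^{(1)}<p^{(1)}+1/m\}$$
are disjoint and contained in $T$.

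With probability at least $\operatorname{Leb}(H)/e$, independently for different $p$, the set $S_p\setminus Q_0$ contains exactly one point $z$, and $z\in[0,1]\times H$. In that case $p<z$, and $B(p,z)\subset S_p$ contains at most $K$ points. Hence $z$ is $r$-reachable. By Chernoff's bound, fewer than $(\log m)^2$ slabs succeed with probability at most $e^{-c(\log m)^3}$. ∎

Put $r'=r+K+1$.

**Lemma 5.4** (Crossing the cube). *It is very likely that $[9/10,1]^d$ contains an $r'$-reachable point.*

*Proof.* Condition on $\mathcal P\cap T$ and use Lemma 5.3 with $H=[0.9,0.95]^{d-1}$. By Lemma 5.1 we can choose at least $(\log m)^2/K$ of the resulting points $p$, with second coordinates more than $1/m$ apart.

Consider the disjoint slabs $\{p^{(2)}<z^{(2)}<p^{(2)}+1/m\}$. With probability at least $20^{1-d}/e$, independently, such a slab contains exactly one point $z$ outside $T$, and $z^{(\alpha)}>0.95$ for all $\alpha\ne2$. Then $p<z$, and $B(p,z)$ contains at most $K$ points. All slabs fail with probability at most $e^{-c(\log m)^2}$. ∎

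Rescaling the coordinates preserves both graphs, and so does the reflection $z\mapsto\mathbf 1-z$. These lemmas therefore apply to increasing paths from $x$ in $B(x,\mathbf 1)$ and to decreasing paths from $x$ in $B(\mathbf 0,x)$. In each case $m$ is the mass of the box.

### 5.2. Connecting through the core

Let $Q=[1/3,2/3]^d$, $n'=3^{-d}n$ and $\delta=1/(nL)$. For a finite configuration $P$, call $u\in P\cap Q$ *accessible* if no other point of $P$ has second coordinate within $\delta$ of $u^{(2)}$. Call $u$ a *hub* if it is accessible and, in the graph induced on $P\cap Q$, lies within distance $k_n+2$ of at least $n'/2$ accessible points.

Let $\mathcal E$ be the set of configurations with at least $n'/2$ hubs. Membership of $\mathcal E$ is preserved when points outside $Q$ are deleted.

With high probability $\{X_1,\dots,X_n\}\in\mathcal E$. Indeed, the number $N$ of points in $Q$ is $(1+o(1))n'$. Given $N$, the induced graph is a copy of $G_N$, and $k_N=k_n+o(1)$. By Theorem 2 and Markov's inequality, all but $o(n^2)$ pairs in $Q$ are within distance $k_n+2$. The expected number of points in $Q$ that are not accessible is at most $2n/L$. Thus all but $o(n)$ points of $Q$ are hubs.

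Now let $\mathcal P$ be Poisson of intensity $n$. Since $\mathbb P(|\mathcal P|=n)\ge cn^{-1/2}$, it suffices to prove that its graph satisfies
$$\mathbb P\big(\mathcal P\in\mathcal E,\ \operatorname{diam}>k_n+2+6r'\big)=o(n^{-1/2}).\tag{5.1}$$

*Step 1: Reaching the corners.* Suppose that both $B(\mathbf 0,x)$ and $B(x,\mathbf 1)$ have mass less than $n^{1/10}$. Then $\prod_\alpha x^{(\alpha)}(1-x^{(\alpha)})<n^{-9/5}$, so $w(x-q)\le2^dn^{-4/5}$ for the corner $q$ of the cube nearest to $x$. By (3.3), the expected number of such points is $O(n^{-4/5}L^{d-1})$.

By Lemma 5.4 and the Mecke formula, the following holds with probability $1-O(n^{-3})$. Every vertex $x$ with $\mu(B(x,\mathbf 1))\ge n^{1/10}$ is within distance $r'$ of a vertex in $[9/10,1]^d$. Every vertex $x$ with $\mu(B(\mathbf 0,x))\ge n^{1/10}$ is within distance $r'$ of a vertex in $[0,1/10]^d$.

Applying this twice, we see that with probability $1-o(n^{-1/2})$ every vertex is within distance $2r'$ of a vertex in each of these two corner cubes.

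*Step 2: Joining the corners.* Fix $a\in[0,1/10]^d$ and $b\in[9/10,1]^d$, and add them to $\mathcal P$. Let $T_a\subset B(a,\mathbf 1)$ and $T_b\subset B(\mathbf 0,b)$ be the rescaled copies of $T$ at $a$ and $b$. They are disjoint from each other and from $Q$. Put $P_0=\mathcal P\setminus(T_a\cup T_b)$. If $\mathcal P\cup\{a,b\}\in\mathcal E$, then $P_0\in\mathcal E$. We condition on such a $P_0$.

Let $W$ be any fixed set of at least $n'/2$ accessible points of $P_0$. We claim that, with probability $1-O(n^{-40})$ over $\mathcal P\cap T_a$, the vertex $a$ is within distance $r'$ of $W$. To see this, consider
$$H=\Big(\bigcup_{u\in W}(u^{(2)}-\delta,u^{(2)})\Big)\times(1/5,1/3)^{d-2}.$$
The intervals in the union are disjoint, so $H$ has volume at least $c/L$. After rescaling, Lemma 5.3 gives a vertex $z\in T_a$ within distance $r$ of $a$ whose last $d-1$ coordinates lie in $H$.

The corresponding $u\in W$ satisfies $z<u$. The box $B(z,u)$ avoids $T_b\cup\{a,b\}$, and it contains no point of $P_0$ because $u$ is accessible. By Lemma 5.1 it contains at most $K$ points of $T_a$. This proves the claim. The same statement holds for $b$ and $T_b$.

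Apply the claim for $a$ to the set of hubs, obtaining a hub $u$. Then condition also on $\mathcal P\cap T_a$, and apply the claim for $b$ to the accessible points within distance $k_n+2$ of $u$ in the core. We obtain
$$\mathbb P\big(\mathcal P\cup\{a,b\}\in\mathcal E,\ \operatorname{dist}(a,b)>k_n+2+2r'\big)=O(n^{-40}),$$
uniformly in $a,b$. By the Mecke formula, the probability that $\mathcal P\in\mathcal E$ and some pair of vertices in the two corner cubes violates this distance bound is $O(n^{-38})$. Together with Step 1 this proves (5.1), and hence Theorem 3. ∎

## Appendix A. Further calculations for the step kernel

*Proof of Lemma 3.3.* For $a\in\{1,\frac12,\frac14,\dots\}^d$, let $U_a$ be the uniform probability density on $\prod_\alpha[-a^{(\alpha)},a^{(\alpha)}]$. Put $\varphi(t)=2^dt\exp(-2^{-d}t)$. Rounding the moduli of the coordinates up to powers of two gives
$$\kappa_I\le\sum_{a\,:\,a^{(\alpha)}\ge t_\alpha\ \forall\alpha\in I}\varphi(w(a))\,U_a.$$
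Let $W_I$ be the sum of the coefficients, so that $\|\kappa_I\|\le W_I$.

Choose one density $U_a$ from each of the sums for $I_1,\dots,I_p$. Their convolution is a product density. Its factor in coordinate $\alpha$ is at most $1/(2t_\alpha)$, because one of the summands is uniform on an interval of length at least $2t_\alpha$. Therefore
$$\sup\,\kappa_{I_1}*\dots*\kappa_{I_p}\le\frac{W_{I_1}\cdots W_{I_p}}{t_1\cdots t_d}.$$

For fixed $i\ge0$, splitting the sum at $j=2\log_2n$ shows that
$$\sum_{j\ge0}\varphi(n2^{-j})(j+1)^i=O(L^i).$$
At most $(j+1)^{d-1}$ vectors $a$ have coordinate product $2^{-j}$. Hence $W_I\le CD$, which proves (a).

Suppose that all $t_\alpha\ge1/L$. If $|I|<d$, the number of admissible $a$ with product $2^{-j}$ is at most $C\ell^{|I|}(j+1)^{d-1-|I|}$. Hence $W_I\le CD(\ell/L)^{|I|}$. For $I=[d]$ the same bound holds, since there are $O(\ell^d)$ terms and each has $w(a)\ge nL^{-d}$. This proves (b).

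For (c) we may assume $w(z)>0$. If $\xi_1+\dots+\xi_s=z$, then for each $\alpha$ some index $m_\alpha$ satisfies $|\xi_{m_\alpha}^{(\alpha)}|\ge|z^{(\alpha)}|/s$. Summing over these indices and using (a) and (3.1) gives $\kappa^{*s}(z)\le Cs^{2d}D^sn/w(z)$. Since $s=o(L)$, the claim follows. ∎

*Proof of Lemma 4.1.* Choose distinct *even* indices $m_1,\dots,m_d\in(k/3,2k/3)$. There are at least $ck^d$ choices, and by (R2) and (4.2) they give disjoint sets of regular sequences. Call all other steps *ordinary*.

We use the variables $\xi_m^{(\alpha)}$ with $m\ne m_\alpha$ as free coordinates. This change of variables has Jacobian of modulus one. We restrict each ordinary step to
$$E=\{z:\operatorname{sign}z\in\Sigma,\ |z^{(\alpha)}|\le1/L\text{ for all }\alpha,\ L^{-3}\le w(z)\le3\ell\}.$$
By (3.2), $\int_E\kappa=D(1-O(\ell/L))$.

For step $m_\alpha$ we require that its $d-1$ free coordinates have the sign of $(v-u)^{(\alpha)}$, that their moduli are at most $1/L$, and that the product of these moduli is at most $1/n$. By (3.2) in dimension $d-1$, this set has volume at least $cL^{d-2}/n\ge cD/(nL)$.

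The remaining coordinate of step $m_\alpha$ equals $(v-u)^{(\alpha)}+O(k/L)$, so it has that sign too. All points lie in the unit cube, by monotonicity if $\Sigma=\{\mathbf 1\}$ and by (4.1) otherwise. Thus $w(\xi_{m_\alpha})\le1$ and $\kappa(\xi_{m_\alpha})\ge n/e$. Conditions (R1) and (R2) hold.

Now make the free coordinates of different steps independent. Give ordinary steps the density proportional to $\kappa1_E$, and let the free coordinates of the other steps be uniform on the sets just described. By (3.1),
$$\Lambda\ge\frac cn\,k^d\Big(\frac DL\Big)^dD^{k-d}\min_{m_1,\dots,m_d}\mathbb P(\text{R3}).$$
Since $k/L\asymp1/\ell$, it remains to show that $\mathbb P(\text{R3})\ge c$.

Given the sign of an ordinary step $\xi$ and the value $w(\xi)=t$, the vector $(-\log|\xi^{(\alpha)}|-\ell)_\alpha$ is uniform on the simplex of nonnegative vectors with sum $L-d\ell-\log t$. Consequently
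$$\log|\xi^{(\alpha)}|\text{ has density at most }d/L,\qquad\mathbb P\big(|\xi^{(\alpha)}|\ge n^{-1/(5d)}\big)\ge\tfrac1{6d}.\tag{A.1}$$

Put $\tau_s=s\log D+(A+3d+3)\ell$, so that $\tau_s\le Cs\ell$. Call a block of $s$ consecutive steps, all of them ordinary, *spread* if two of its values $\log|\xi_m^{(1)}|$ differ by at least $\tau_s$. We estimate five events using (A.1).

1. *Every block of two ordinary steps is spread.* Revealing the steps in order shows that this has probability at least $(1-2d\tau_2/L)^k\ge c$.

2. *Every block of $s$ ordinary steps with $3\le s\le\sqrt L$ is spread.* This fails with probability at most $k\sum_{3\le s\le\sqrt L}(Cs\ell/L)^{s-1}=o(1)$.

3. *For each $\alpha$ and $m=m_\alpha\pm1$, we have $|\xi_m^{(\alpha)}|\le\exp(-L^{2/3})$.* These steps have odd index and so are ordinary. The failure probability is $O(L^{-1/3})$.

4. *Any run of more than $\sqrt L$ consecutive steps contains, for each $\alpha$, an ordinary step with $|\xi_m^{(\alpha)}|\ge n^{-1/(5d)}$.* This fails with probability at most $dk^2(1-\frac1{6d})^{\sqrt L-d}=o(1)$.

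5. *For all $\alpha$ and all $i<m\le j$ with $m$ ordinary, $|(x_j-x_i)^{(\alpha)}|\ge L^{-3}|\xi_m^{(\alpha)}|$.* If $i<m_\alpha\le j$, this follows from (4.2). Otherwise $(x_j-x_i)^{(\alpha)}=\xi_m^{(\alpha)}+Y$ with $Y$ independent of $\xi_m$. Given $Y$, failure confines $\log|\xi_m^{(\alpha)}|$ to an interval of length $3L^{-3}$. The total failure probability is $O(k^3L^{-4})=o(1)$.

All five events therefore hold together with probability at least $c$. We check that they imply (R3). Let $s=j-i\in[2,2k/3]$.

If $s>\sqrt L$, events 4 and 5 give $w(x_j-x_i)\ge L^{-3d}n^{4/5}$, whereas $D^sL^A\le n^{2/3+o(1)}$.

If $s\le\sqrt L$ and all steps in $(i,j]$ are ordinary, event 1 or 2 gives $m,m'\in(i,j]$ with $|\xi_{m'}^{(1)}|\ge e^{\tau_s}|\xi_m^{(1)}|$. Apply event 5 with $m'$ in the first coordinate and with $m$ in the others. Then
$$w(x_j-x_i)\ge L^{-3d}e^{\tau_s}w(\xi_m)\ge D^sL^A.$$

If $s\le\sqrt L$ and $(i,j]$ contains some $m_\alpha$, then it also contains an index $m=m_\alpha\pm1$. By (4.2) and events 3 and 5,
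$$w(x_j-x_i)\ge\tfrac\eta2\,L^{-3d}e^{L^{2/3}}w(\xi_m)\ge D^{\sqrt L}L^A.$$
Thus (R3) holds in every case. ∎

## References

[1] M. E. Aghili, L. Bombelli and B. B. Pilgrim. Path length distribution in two-dimensional causal sets. arXiv:1805.07312.

[2] D. Aldous. The harmonic mean formula for probabilities of unions: applications to sparse random graphs. *Discrete Math.* 76 (1989), 167–176.

[3] J. Baik, P. Deift and K. Johansson. On the distribution of the length of the longest increasing subsequence of random permutations. *J. Amer. Math. Soc.* 12 (1999), 1119–1178. See [15] for the history of the problem.

[4] A. D. Barbour and P. Hall. On the rate of Poisson convergence. *Math. Proc. Cambridge Philos. Soc.* 95 (1984), 473–480.

[5] B. Bollobás and O. Riordan. The diameter of a scale-free random graph. *Combinatorica* 24 (2004), 5–34.

[6] B. Bollobás and P. Winkler. The longest chain among random points in Euclidean space. *Proc. Amer. Math. Soc.* 103 (1988), 347–353.

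[7] T. Bolognesi and A. Lamb. Simple indicators for Lorentzian causets. arXiv:1407.1649.

[8] G. Brightwell and M. Luczak. The mathematics of causal sets. arXiv:1510.05612.

[9] X. Chen, J. Pach, M. Szegedy and G. Tardos. Delaunay graphs of point sets in the plane with respect to axis-parallel rectangles. *Random Structures Algorithms* 34 (2009), 11–23.

[10] D. Coppersmith, D. Gamarnik and M. Sviridenko. The diameter of a long-range percolation graph. *Random Structures Algorithms* 21 (2002), 1–13.

[11] S. Dereich, C. Mönch and P. Mörters. Distances in scale free networks at criticality. *Electron. J. Probab.* 22 (2017).

[12] H. Hinrichsen and A. Kastrati. Link-based causal set propagators in 1+1 dimensions. arXiv:2604.24812.

[13] Z. Jin, M. Kwan and L. Lichev. Colouring random Hasse diagrams and box-Delaunay graphs. arXiv:2501.12373.

[14] G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.

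[15] D. Romik. *The Surprising Mathematics of Longest Increasing Subsequences.* Cambridge University Press, 2015.

[16] P. Winkler. Random orders. *Order* 1 (1985), 317–331.

[17] P. Winkler. Connectedness and diameter for random orders of fixed dimension. *Order* 2 (1985), 165–171.
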